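\documentclass[12pt]{amsart}
\usepackage{enumerate,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\sig}{\sigma}
\newcommand{\tA}{\tilde A}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Stability of the Oseledets splitting]{Stability of the Oseledets
splitting for analytic random dynamical systems on Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a random version of the Keller--Liverani stability theorem for
operators that depend analytically on a Markov chain with smooth positive
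transition density, or on a stationary Gaussian process whose correlations
decay at a logarithmic rate. The exceptional Lyapunov exponents are stable
under arbitrary perturbations within the analytic class, and the Oseledets
projections converge in probability. No hyperbolicity, irreducibility or
injectivity is assumed, and the perturbation need not contain any noise.
As a consequence, the Galerkin and Ulam methods recover the whole Lyapunov
spectrum of advection--diffusion in a Gaussian flow.
\end{abstract}

\maketitle

\section{Introduction}

The multiplicative ergodic theorem associates Lyapunov exponents and a
splitting into equivariant subspaces to a stationary product of linear
operators. It is due to Oseledets \cite{Oseledets} for matrices, and to Ruelle
\cite{Ruelle}, Ma\~n\'e \cite{Mane} and Thieullen \cite{Thieullen} in infinite
dimensions. Froyland, Lloyd and Quas \cite{FLQ} obtained the splitting for
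non-injective operators, and Gonz\'alez-Tokman and Quas \cite{GTQ} gave a
constructive approach through volume growth (see also Blumenthal
\cite{Blumenthal}). For transfer operators, the leading subspaces describe
the slowly mixing structures of a forced system.

In any computation the operators are replaced by approximations, so one needs
to know that the exponents and the splitting survive a perturbation. For a
single operator, this is the theorem of Keller and Liverani \cite{KL}. The
search for a random analogue is described in the introduction of
\cite{collapse}. No such analogue holds in general, as Bochi \cite{Bochi}
showed for matrices. Even natural perturbations can be destructive:
\cite{collapse} contains an i.i.d.\ composition of two analytic expanding maps
with infinitely many finite exponents, all but one of which become $-\infty$
when any amount of diffusion is added.

The positive results in infinite dimensions are mainly of three kinds. They
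concern the top Oseledets space of a transfer operator cocycle \cite{FGQ1}; or
they assume a uniformly hyperbolic splitting, as in the work of Crimmins
\cite{Crimmins}; or, following Ledrappier and Young \cite{LY}, they take the
perturbation to be non-degenerate noise \cite{FGQ2,FGQ3}. More is known for
matrices. Avila, Eskin and Viana \cite{AEV} proved continuity of the exponents
for compactly supported i.i.d.\ invertible matrices. Markov products and
singular matrices have been treated under irreducibility assumptions by Duarte
and Klein \cite{DK} and by Duarte and Graxinha \cite{DG}. Over an irrational
rotation, analyticity alone implies continuity \cite{BJ,AJS}.

We show that analyticity also suffices, on any Banach space, for two standard
models of random forcing. The first is a Markov chain with a smooth positive
transition density. This includes independent uniform parameters, and any
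smooth map of a torus with arbitrarily small Gaussian noise. The second is a
stationary Gaussian process, possibly infinite-dimensional, whose correlations
decay on average like some negative power of $\log n$. Such a process may have
singular spectrum and be determined by its past. In both cases the exceptional
exponents and the Oseledets projections are stable under perturbations in
norm, and also under the weaker perturbations of Keller and Liverani. For
singular matrices, or Gaussian forcing with long memory, this appears to be
new even in finite dimensions. The result follows from a criterion, uniform
over all Banach spaces, that bounds sums of exponents from both sides using
finite products only.

The difficulty is that two long products may almost cancel when composed. As
in \cite{GS,BJ,DK}, we pass between time scales using the avalanche principle
of Goldstein and Schlag. This requires cancellations to be rare. We prove that
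they are by a dimension-free estimate for the small values of an analytic
function, in the spirit of Carbery and Wright \cite{CW} and of Nazarov, Sodin
and Volberg \cite{NSV}. Our version, derived from Klartag's needle
decomposition \cite{Klartag}, needs information along short segments only. In
the Markov case it lets us cross an isolated bad block, a use of Cartan's
estimate that we take from Bourgain, Goldstein and Schlag \cite{BGS} (see also
\cite{Bourgain}). In the Gaussian case no block can in general be resampled
on its own. We use instead that a long product is analytic, with nearly sharp
bounds, on discs much larger than the scale of the Gaussian fluctuations.

Section~\ref{sec:volume} contains the deterministic estimates on volumes, and
Section~\ref{sec:small} those on small values. Section~\ref{sec:rds} combines
them. The main results are Theorems~\ref{thm:finite} and~\ref{thm:stable}, and
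the applications are Corollaries~\ref{cor:maps} and~\ref{cor:flow}.

\section{Volumes and long products in Banach spaces}\label{sec:volume}

Operators act on complex Banach spaces. We write $\Lambda^kX$ for the
completion of the $k$th exterior power of $X$ in the norm
\[
\|w\|=\inf\Big\{\sum_i\|x_{i1}\|\cdots\|x_{ik}\|\colon
w=\sum_i x_{i1}\wedge\dots\wedge x_{ik}\Big\}.
\]
For a bounded operator $T\colon X\to Y$, set $W_k(T)=\|\Lambda^kT\|$ and
$W_0(T)=1$. Then $W_k$ is submultiplicative, is Lipschitz on bounded sets, and
satisfies $W_k(T)\le\|T\|^k$. If $T$ depends holomorphically on a parameter,
then so does $\Lambda^kT$, and so $\log W_k(T)$ is plurisubharmonic. As in
\cite{GTQ}, let $E_k(T)$ be the supremum of $|\det(\theta_i(Tx_j))_{i,j\le k}|$
over unit vectors $x_j$ and unit functionals $\theta_i$.

\begin{lem}[Approximate singular values]\label{lem:svd}
The following hold with constants depending only on $k$.
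\begin{enumerate}
\item $cE_k(T)\le W_k(T)\le CE_k(T)$.
\item $W_{k-1}(T)W_{k+1}(T)\le CW_k(T)^2$.
\item If $W_k(T)>0$, then $\Lambda^kT$ is within distance
$CW_{k-1}(T)W_{k+1}(T)/W_k(T)$ of an operator of rank at most one.
\item If $\dim X=k$, then $W_k(T)\|x\|\le CW_{k-1}(T)\|Tx\|$ for all $x$.
\end{enumerate}
\end{lem}

\begin{proof}
We perform Gaussian elimination. Let $R_0=T$. Given $R_{i-1}$, put
$r_i=\|R_{i-1}\|$, choose $x_i,\theta_i$ of norm 1 with
$|\theta_i(R_{i-1}x_i)|\ge r_i/2$, and set
\[
T_ix=\frac{\theta_i(R_{i-1}x)}{\theta_i(R_{i-1}x_i)}\,R_{i-1}x_i,
\qquad R_i=R_{i-1}-T_i
\]
(with $T_i=0$ if $r_i=0$). Then $\|T_i\|\le2r_i$ and $r_{i+1}\le3r_i$. The
determinant of $(\theta_i(Tx_j))_{i,j\le k}$ is the product of the pivots, so
\[
2^{-k}r_1\cdots r_k\le E_k(T)\le k!\,W_k(T).
\]
For unit vectors $y_j$, expand $Ty_1\wedge\dots\wedge Ty_k$ using
$T=T_1+\dots+T_k+R_k$. A term in which some $T_i$ occurs twice vanishes. Every
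other term has norm at most $Cr_1\cdots r_k$, and at most
$Cr_1\cdots r_{k-1}r_{k+1}$ if it involves $R_k$. Thus $W_k(T)$ is comparable
to $r_1\cdots r_k$, which gives (1) and (2). Since
$\Lambda^k(T_1+\dots+T_k)$ has rank at most one, (3) follows as well.

For (4), extend a unit vector $x$ to a basis $x,x_2,\dots,x_k$ of unit
vectors, each at distance 1 from the span of its predecessors. By the
Hahn--Banach theorem, their wedge product has norm at least $1/k!$. It spans
$\Lambda^kX$, and its image has norm at most $\|Tx\|W_{k-1}(T)$.
\end{proof}

By (1), passing to a map induced by $T$ on subspaces or quotients increases
$W_k$ by at most a constant factor. The next lemma is the avalanche principle
of \cite{GS,DK}. We include a proof for Banach spaces.

\begin{lem}[Avalanche principle]\label{lem:AP}
There is an absolute constant $c_0>0$ with the following property. Let
$S_1,\dots,S_K$ be operators of norm 1, each within distance $\zeta$ of an
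operator of rank at most one. If $\|S_{i+1}S_i\|\ge a$ for $i<K$, where
$0<a\le1$ and $K\zeta\le c_0a^2$, then
\[
\Big|\log\|S_K\cdots S_1\|-\sum_{i<K}\log\|S_{i+1}S_i\|\Big|\le2.
\]
\end{lem}

\begin{proof}
Choose $e_i,\theta_i$ of norm 1 with $\|S_i-\theta_i(\cdot)e_i\|\le2\zeta$.
Then $|\theta_{i+1}(e_i)|=\|S_{i+1}S_i\|+O(\zeta)$. If $x\neq0$ and
$|\theta_i(x)|\ge a\|x\|/4$, then $S_ix=\theta_i(x)(e_i+O(\zeta/a))$. Hence
\[
\|S_ix\|=|\theta_i(x)|e^{O(\zeta/a)},\qquad
|\theta_{i+1}(S_ix)|=|\theta_i(x)|\,\|S_{i+1}S_i\|e^{O(\zeta/a^2)}.
\]
In particular $|\theta_{i+1}(S_ix)|\ge a\|S_ix\|/4$, and we may iterate. With
$S=S_K\cdots S_1$ and $\Pi=\prod_{i<K}\|S_{i+1}S_i\|$, we obtain
\[
\|Sx\|=|\theta_1(x)|\,\Pi\,e^{O(c_0)}
\quad\text{whenever }|\theta_1(x)|\ge\|x\|/4.
\]
Fix a unit vector $x_0$ with $|\theta_1(x_0)|\ge0.9$. For every unit vector
$x$, this estimate applies to $x$, or else to both $x+x_0$ and $x_0$. So
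$0.9\,\Pi e^{-O(c_0)}\le\|S\|\le3\,\Pi e^{O(c_0)}$.
\end{proof}

\section{Small values of subharmonic functions}\label{sec:small}

We write $|J|$ for the length of a subset $J$ of a line. We begin with a form
of Cartan's estimate that keeps track of the size of the disc.

\begin{lem}[Small values in one variable]\label{lem:cartan}
Let $a,y>0$ and $0<r\le1$.
\begin{enumerate}
\item If $\phi\le0$ is subharmonic on $\{|z|<R\}$ and $\phi(0)\ge-a$, then for
$0<t<R/2$,
\[
|\{x\in[-t,t]\colon\phi(x)<-(3+2y)a\}|\le8t\,(2t/R)^y.
\]
\item If $\phi\le0$ is subharmonic on the $r$-neighbourhood of $[0,1]$ in $\C$
and $\phi\ge-a$ at some point of $[0,1]$, then
$|\{x\in[0,1]\colon\phi(x)<-ya\}|\le Ce^{-cy}$, where $C,c>0$ depend only on
$r$.
\end{enumerate}
\end{lem}

\begin{proof}
By the Riesz representation, $-\phi=H+\int\Gamma(\cdot,w)\,d\nu(w)$, where
$H\ge0$ is harmonic, $\nu\ge0$ and
$\Gamma(z,w)=\log\frac{|R^2-z\bar w|}{R|z-w|}$. Let $|x|\le t$. Harnack's
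inequality gives $H(x)\le3H(0)$, and $\Gamma(x,w)\le3\Gamma(0,w)$ if $|w|>2t$.
If $|w|\le2t$, then $\Gamma(0,w)\ge\log(R/2t)$, so that
$\Gamma(x,w)\le\Gamma(0,w)+\log(4t/|x-w|)$. Hence
\[
-\phi(x)\le3a+\Phi(x),\qquad
\Phi(x)=\int_{|w|\le2t}\log\frac{4t}{|x-w|}\,d\nu(w),
\]
and $m=\nu\{|w|\le2t\}$ is at most $a/\log(R/2t)$. We may assume $m>0$. By
Jensen's inequality,
\[
\int_{-t}^te^{\Phi/2m}\,dx\le\sup_w\int_{-t}^t(4t/|x-w|)^{1/2}\,dx\le8t.
\]
Markov's inequality now gives (1).

For (2), use (1) with $R=r$ and $t=r/4$. The case $y=6$ shows that from a point
of $[0,1]$ where $\phi\ge-a$, one can move a distance between $t/2$ and $t$, in
either direction, to a point where $\phi\ge-15a$. So $[0,1]$ is covered by
boundedly many intervals of radius $t$, centred at points of $[0,1]$ where
$\phi\ge-Ca$. Apply (1) to each.
\end{proof}

Call a probability measure $\mm=e^{-V}dx$ on an open convex set $U\subset\R^N$,
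$N\ge2$, \textsl{$L$-tame} if $V$ is smooth, $\nabla^2V\ge-L$, and
$\Var_\mm f\le L\int|\nabla f|^2\,d\mm$ for all bounded Lipschitz $f$. By a
theorem of Gromov and Milman \cite{GM}, every 1-Lipschitz function $\varphi$ is
then integrable, and if its mean is zero,
\begin{equation}\label{eq:GM}
\int e^{c|\varphi|}\,d\mm\le C,
\end{equation}
with $C,c>0$ depending only on $L$. We use the following special case of
\cite[Theorems 1.4 and 1.5]{Klartag}.

\begin{lem}[Klartag]\label{lem:needle}
Let $\mm$ be $L$-tame and let $0<\mm(B)<1$. There is a 1-Lipschitz function
$\varphi$ on $U$ such that $\mm$ is a mixture of probability measures $\nu$ of
the following kind. Each satisfies $\nu(B)=\mm(B)$ and is carried by an open
interval of a line, on which $\varphi$ is an arclength parameter. In this
parameter, $\nu$ has a smooth positive density $h$ with $(\log h)''\le L$.
\end{lem}

\begin{lem}[From short segments to measures]\label{lem:local}
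Let $\mm$ be $L$-tame, let $T\ge1$, and let $G,B$ be disjoint Borel sets with
$\mm(G)\ge3/4$. Suppose that $|B\cap J|\le\gamma|J|$ for every segment
$J\subset U$ of length at most $2T$ that meets $G$. Then
\[
\mm(B)\le C(\gamma T^2+e^{-cT}),
\]
where $C,c>0$ depend only on $L$.
\end{lem}

\begin{proof}
We may assume that $\mm(B)>0$ and that $T$ is large. Apply
Lemma~\ref{lem:needle}, normalizing $\varphi$ to have mean zero. The measures
$\nu$ with $\nu(G)<1/2$ have total weight at most $1/2$. By \eqref{eq:GM},
those with $\int e^{c|\varphi|}\,d\nu>4C$ have weight at most $1/4$. Fix a
$\nu$ of neither kind, and let $J$ be the part of its interval on which
$|\varphi|\le T$. Then $\nu(J^c)\le4Ce^{-cT}$ and $\nu(G\cap J)\ge1/4$. It
remains to bound $\nu(B\cap J)$.

Let $H=\sup_Jh$, which is finite because $(\log h)''\le L$. If $H\le16LT$,
then $\nu(B\cap J)\le32L\gamma T^2$. Otherwise, choose $t_1\in J$ with
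$h(t_1)\ge H/2$. We claim that
\begin{equation}\label{eq:spike}
h(t)\le2He^{-H|t-t_1|/16}\quad\text{for }t\in J.
\end{equation}
This is clear if $|t-t_1|\le8/H$. If not, since $\int h=1$, there is a point
$t_2$ between $t_1$ and $t$ with $|t_2-t_1|\le8/H$ and $h(t_2)\le H/8$. The
concave function $\log h(x)-L(x-t_1)^2/2$ drops by at least 1 from $t_1$ to
$t_2$, and therefore by at least $H|t-t_1|/8$ from $t_1$ to $t$. Since
$L|t-t_1|/2\le LT\le H/16$, the claim follows.

Let $J_i=\{t\in J\colon|t-t_1|\le i/H\}$. By \eqref{eq:spike},
$\nu(J\setminus J_{100})<1/4$, so $G$ meets $J_{100}$. Thus
$|B\cap J_i|\le2\gamma\max(i,100)/H$ for all $i$. Summing \eqref{eq:spike} over
the sets $B\cap(J_i\setminus J_{i-1})$ gives $\nu(B\cap J)\le C\gamma$.
\end{proof}

\section{Analytic random dynamical systems}\label{sec:rds}

Let $\om=(\om_j)_{j\in\Z}$ be a stationary process with law $\PP$, and let
$\sig$ be the shift. A \textsl{generator} is a map $A$ from the state space to
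the bounded operators on a Banach space $X$. For an interval of integers
$I=[i,j)$, we write $|I|=j-i$ and
\[
A_I=A(\om_{j-1})\cdots A(\om_i),\qquad A^{(n)}_\om=A_{[0,n)}.
\]
We work in one of the following two settings.

\begin{enumerate}
\item[(M)] The process is a Markov chain on $Q=[0,1]^d$ whose transition
density $\pi$ is $C^\infty$ and strictly positive on $Q\times Q$. Fix $M>0$ and
$0<r\le1$. A generator is \textsl{admissible} if it extends holomorphically to
the $r$-neighbourhood $Q_r$ of $Q$ in $(\C^d,\|\cdot\|_\infty)$, with
$\log\|A(z)\|\le M$.
\item[(G)] The process is centred Gaussian, with values in a separable real
Banach space $E$. Let $\rho(j)$ be the supremum of
$|\EE\,\theta(\om_0)\theta'(\om_j)|$ over unit functionals $\theta,\theta'$. We
assume that for some $\alpha>0$,
\begin{equation}\label{eq:decay}
\frac1n\sum_{j=0}^{n-1}\rho(j)=O\big((\log n)^{-\alpha}\big).
\end{equation}
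Fix $M>0$ and $s\ge2$. A generator is \textsl{admissible} if it extends
holomorphically to the complexification of $E$, with
$\log\|A(z)\|\le M(1+\|z\|^s)$.
\end{enumerate}

In both settings $\sig$ is ergodic. By Kingman's theorem, almost surely
\begin{equation}\label{eq:kingman}
\lim_{n\to\infty}\tfrac1n\log W_k(A_\om^{(n)})
=\inf_n\tfrac1n\EE\log W_k(A_\om^{(n)})=:\Delta_k(A).
\end{equation}
The \textsl{Lyapunov exponents} are $\mu_k=\Delta_k-\Delta_{k-1}$, with
$\mu_k=-\infty$ if $\Delta_k=-\infty$. By Lemma~\ref{lem:svd}, they are
non-increasing and the definition agrees with that of \cite{GTQ}. The
\textsl{index of compactness} $\kappa(A)$ is the exponential growth rate of the
infimal radius for which the image of the unit ball under $A^{(n)}_\om$ has a
finite cover by balls.

We first adapt Lemma~\ref{lem:local} to the two settings.

\begin{lem}[Small values for Markov chains]\label{lem:markov}
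In setting \textup{(M)}, let $I$ be an interval with $|I|\ge2$, and let $\mm$
be the conditional law of $(\om_j)_{j\in I}$ given the other coordinates. If
$\phi\le0$ is plurisubharmonic on $Q_r^I$, $a>0$ and $\mm(\phi\ge-a)\ge3/4$,
then $\mm(\phi<-ya)\le Ce^{-cy}$ for all $y\ge1$. The constants depend only on
$\pi$ and $r$.
\end{lem}

\begin{proof}
It suffices to show that $\mm$ is $L$-tame with $L$ depending only on $\pi$.
Indeed, Lemma~\ref{lem:cartan}(2) applies along every segment in $Q^I$, so we
can then use Lemma~\ref{lem:local} with $T=y$ and $\gamma=Ce^{-cy}$.

The density of $\mm$ is proportional to a product of factors
$\pi(x_j,x_{j+1})$, and each variable occurs in two of them. This bounds the
Hessian. For the Poincar\'e inequality we use the standard path coupling
argument \cite{BD,Chen}. Fix an integer $b$, and consider the $N=|I|+b-1$
intervals of length $b$ that meet $I$. Call their intersections with $I$
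\textsl{windows}. Let $\EE_i$ be conditional expectation given the coordinates
outside the $i$th window, and put $\mathcal P=N^{-1}\sum_i\EE_i$.

Take two configurations that differ at one site. Resampling any of the $b$
windows containing that site can be coupled so as to remove the difference. At
most two other windows are adjacent to the site. In such a window, read away
from the site, the two conditional laws are Markov chains with the same
transition densities and different starting points. These densities are
bounded below in terms of $\min\pi/\max\pi$. The chains can therefore be
coupled with at most $C_1$ expected differences, where $C_1$ is independent of
$b$. In the remaining windows the two conditional laws agree.

Take $b\ge2C_1+1$. Then $\mathcal P$ contracts Lipschitz constants in the
Hamming metric by the factor $1-1/N$. All bounded functions are Lipschitz in
this metric and $\mathcal P$ is self-adjoint, so its spectral gap is at least
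$1/N$. That is,
\[
\Var_\mm f\le\sum_i\int(f-\EE_if)^2\,d\mm.
\]
The conditional density in each window is bounded above and below. The
Poincar\'e inequality for a cube thus bounds the right side by
$Cb\int|\nabla f|^2\,d\mm$.
\end{proof}

In setting (G), let $\mathcal H_n\subset E^n$ be the unit ball of the
Cameron--Martin space of $(\om_j)_{0\le j<n}$. Its elements have the form
$h_j=\EE(\xi\om_j)$, with $\xi$ real and $\EE\xi^2\le1$.

\begin{lem}[Small values for Gaussian processes]\label{lem:gauss}
In setting \textup{(G)}, let $n\ge2$.
\begin{enumerate}
\item Every $h\in\mathcal H_n$ satisfies
$\sum_j\|h_j\|^s\le Cn(\log n)^{-\alpha}$.
\item Let $T\ge1$, and let $G,B\subset E^n$ be disjoint Borel sets with
$\PP(G)>3/4$. Suppose that
$|\{\tau\in[-t,t]\colon x+\tau h\in B\}|\le\gamma t$ for all $x\in G$,
$h\in\mathcal H_n$ and $0<t\le2T$. Then $\PP(B)\le C(\gamma T^2+e^{-cT})$.
\end{enumerate}
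\end{lem}

\begin{proof}
Choose unit functionals with $\theta_j(h_j)=\|h_j\|$, and let
$\Sigma=\sum\|h_j\|^2$. By the Cauchy--Schwarz inequality,
\[
\Sigma^2=\Big(\EE\,\xi\sum_j\|h_j\|\theta_j(\om_j)\Big)^2
\le\sum_{i,j}\|h_i\|\|h_j\|\rho(|i-j|)\le2\Sigma\sum_{j=0}^{n-1}\rho(j).
\]
Since $\|h_j\|^2\le\rho(0)$ and $s\ge2$, (1) follows from \eqref{eq:decay}.

For (2), represent the Gaussian vector as $\sum_i\xi_ih^i$, where the $\xi_i$
are independent standard normal variables and $(h^i)$ is an orthonormal basis
of the Cameron--Martin space, padded with zeros if it is finite. Condition on
$(\xi_i)_{i>N}$. By reverse martingale convergence and the zero--one law, the
conditional probabilities of $G$ and $B$ tend almost surely to $\PP(G)$ and
$\PP(B)$ as $N\to\infty$. The standard Gaussian measure on $\R^N$ is 1-tame, so
Lemma~\ref{lem:local} applies for large $N$.
\end{proof}

Now fix $k\ge1$, a proposed value $\lambda\in\R$ for $\Delta_k$, and a proposed
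gap $g>0$. For an admissible generator, define
\begin{align*}
u(I)&=\log W_k(A_I)-\lambda|I|,\\
\beta(I)&=\log\big(W_{k-1}(A_I)W_{k+1}(A_I)\big)-(2\lambda-g)|I|.
\end{align*}
Both are subadditive in $I$ and plurisubharmonic in the coordinates $z_j$,
$j\in I$. For a constant $M'$, they are at most $M'|I|$ in setting (M), and at
most $M'\sum_{j\in I}(1+\|z_j\|^s)$ in setting (G). We call $I$
\textsl{$\delta$-regular} if
\[
|u(I)|\le\delta|I|\quad\text{and}\quad\beta(I)\le\delta|I|.
\]
The \textsl{cancellation} between adjacent intervals is
\[
c(I,I')=u(I)+u(I')-u(I\cup I')\ge0,
\]
taken to be $+\infty$ if $u(I\cup I')=-\infty$. If $|I|=|I'|=n$ and $I$, $I'$
and $I\cup I'$ are all $\delta$-regular, then $c(I,I')\le4\delta n$. Until the
end of the proof of Theorem~\ref{thm:finite}, constants may depend on the
setting and on $k,\lambda,g,\delta$, but never on $X$ or $A$.

\begin{lem}[Joining regular intervals]\label{lem:join}
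Let $0<\delta\le g/22$, let $n$ be sufficiently large, and let
$K\le e^{gn/4}$. If $I_1,\dots,I_K$ are consecutive $\delta$-regular intervals
of length $n$ with $c(I_i,I_{i+1})\le4\delta n$ for all $i<K$, then
\[
\Big|u(I_1\cup\dots\cup I_K)-\sum_{i\le K}u(I_i)
+\sum_{i<K}c(I_i,I_{i+1})\Big|\le2.
\]
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:AP} to the operators $\Lambda^kA_{I_i}/W_k(A_{I_i})$ with
$a=e^{-4\delta n}$. By Lemma~\ref{lem:svd}(3) we may take
$\zeta=Ce^{(3\delta-g)n}$, and then $K\zeta/a^2\le Ce^{-gn/4}$.
\end{proof}

\begin{thm}[Finite-time criterion]\label{thm:finite}
In either setting, for every $\delta>0$ there is an $\eta>0$, and for every
integer $m\ge1/\eta$ there is an $N$, with the following property. Let $A$ be
an admissible generator on any Banach space, and let $n\ge N$ be a multiple of
$m$. If each of $[0,m)$, $[0,n)$ and $[0,2n)$ is $\eta$-regular with
probability at least $1-\eta$, then
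\[
|\Delta_k(A)-\lambda|\le\delta.
\]
\end{thm}

We may assume $\delta\le\min(g/22,1/4)$. By \eqref{eq:kingman}, it is enough to
find $n_j\to\infty$ such that $[0,n_j)$ is $\delta$-regular with probability
tending to 1.

\begin{proof}[Proof in setting \textup{(M)}]
Here $m$ plays no role. Since $\pi$ is bounded above and below, there is a
constant $C_0$ with the following property. The conditional law of the
coordinates in an interval, given any set of coordinates outside it, has
density between $1/C_0$ and $C_0$ with respect to the unconditional law.

Let $K_0$ be a large integer, and define
\begin{gather*}
K_j=2^jK_0,\qquad n_0=n,\qquad n_{j+1}=K_jn_j,\\
b_j=6K_j^{-1/2},\qquad a_0=b_0,\qquad a_{j+1}=a_j+2b_j.
\end{gather*}
Then $b_j\le a_j\le8b_0\le\delta$. Set $\eta=K_0^{-3}/3$, and take $N$ so large
that Lemma~\ref{lem:join} applies to $2K_j$ intervals of length $n_j$, for
every $j$.

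Call a pair of adjacent intervals of length $n_j$ \textsl{good} if both satisfy
$|u|\le a_jn_j$ and $\beta\le a_jn_j$, and their cancellation is at most
$b_jn_j$. Otherwise call it \textsl{bad}, and let $p_j$ be the probability of
this. By hypothesis $p_0\le K_0^{-3}$. We show by induction that
$p_j\le K_j^{-3}$, which proves the theorem.

Drop the index $j$ from $K_j,n_j,a_j,b_j,p_j$. Let $H_1,H_2$ be adjacent
intervals of length $Kn$, and divide their union into $2K$ blocks of length
$n$. Call a pair of adjacent blocks \textsl{suspect} if it is bad, or if its
conditional probability of being bad, given the coordinates in one of its two
blocks, exceeds $1/(16C_0^2)$. This event depends only on the two blocks, and
has probability at most $Cp$. So the probability that there are two disjoint
suspect pairs is at most $CK^2p^2$. Outside this event, all suspect pairs lie
in a union $R$ of three consecutive blocks.

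Let $G$ be the event that all $2K-1$ pairs are good. For each possible $R$, let
$\mathcal E_R$ be the event that $G$ has conditional probability at least $3/4$
given the coordinates outside $R$. If all suspect pairs lie in $R$, then
$\mathcal E_R$ occurs. Indeed, pairs disjoint from $R$ are good. Each of the at
most two pairs with one block in $R$ is bad with conditional probability at
most $C_0^2/(16C_0^2)=1/16$. Each of the two pairs inside $R$ is bad with
conditional probability at most $C_0p\le1/16$.

Fix $R$, and fix coordinates outside $R$ for which $\mathcal E_R$ occurs. Let
$H$ be one of $H_1$, $H_2$ and $H_1\cup H_2$. Let $u_0(H)$ be the sum of $u$
over the at most two components of $H\setminus R$. This number is finite by
Lemma~\ref{lem:join}, and does not depend on the coordinates in $R$. By
subadditivity,
\[
\phi=u(H)-u_0(H)-3M'n\le0\quad\text{on }Q_r^R.
\]
On $G$, Lemma~\ref{lem:join}, applied to $H$ and to the components of
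$H\setminus R$, gives $\phi\ge-Cn$. By Lemma~\ref{lem:markov}, we therefore
have $\phi\ge-\sqrt K\,n$ for all three choices of $H$, except with conditional
probability $Ce^{-c\sqrt K}$.

Suppose these three inequalities hold at $\om$. Choose $\om^*\in G$ agreeing
with $\om$ outside $R$. The values of each $u(H)$ at $\om$ and $\om^*$ differ
by at most $\sqrt K\,n$. Using Lemma~\ref{lem:join} at $\om^*$, and
subadditivity for $\beta$, we find that at $\om$,
\begin{align*}
|u(H_i)|&\le(a+b)Kn+2+\sqrt K\,n\le a_{j+1}Kn,\\
\beta(H_i)&\le aKn+3M'n\le a_{j+1}Kn,\\
c(H_1,H_2)&\le bn+6+3\sqrt K\,n\le b_{j+1}Kn.
\end{align*}
So the pair $(H_1,H_2)$ is good. Summing over $R$ gives
\[
p_{j+1}\le CK^2p^2+CKe^{-c\sqrt K}\le(2K)^{-3},
\]
provided that $K_0$ is large enough.
\end{proof}

\begin{proof}[Proof in setting \textup{(G)}]
Define $y$ by $(y/2-1)\alpha/s=2$, and put $\ep=\delta/(6+4y)$. Let
$w=\max(u,\beta,0)$, which is subadditive, and let $u^-=\max(-u,0)$. There are
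three steps.

\smallskip\noindent\emph{An upper bound on large discs.}
Regard $w([0,m))$ as a function $w_m$ of $m$ coordinates. By the hypothesis and
the Cauchy--Schwarz inequality, $\EE w_m\le(\eta+C\sqrt\eta)m$. For $x\in E^m$,
set
\[
\psi(x)=w_m(x)+1+\mathbf 1_{\{\max\|x_j\|>L\}}\,2^sM'\sum_j(1+\|x_j\|^s).
\]
Choosing $\eta$ small, and then $L$ large depending on $m$, we have
$\EE\psi\le\ep m/20$. There is a constant $D$, depending on $m$, such that for
all real $x$ and complex $z$,
\begin{equation}\label{eq:upper}
w_m(z)\le\psi(x)+D\sum_j\|z_j-x_j\|^s.
\end{equation}
Indeed, by Cauchy's estimates, $e^{w_m}$ is Lipschitz on bounded sets,
uniformly in $A$, and it is at least 1. So there is a $\tau_m>0$ such that
$w_m(z)\le w_m(x)+1$ if $\max\|x_j\|\le L$ and $\max\|z_j-x_j\|\le\tau_m$. In
all other cases, \eqref{eq:upper} follows from
$w_m(z)\le2^sM'\sum(1+\|x_j\|^s+\|z_j-x_j\|^s)$.

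Let $\ell\ge2$ be a multiple of $m$, and divide $[0,\ell)$ into blocks of length
$m$. Let $G_0\subset E^\ell$ be the set where the sum of $\psi$ over the blocks
is at most $\ep\ell/2$. By Markov's inequality, $\PP(G_0)\ge0.9$. By
\eqref{eq:upper} and Lemma~\ref{lem:gauss}(1), there is a $c_m>0$ such that
\begin{equation}\label{eq:disc}
w([0,\ell))\le\ep\ell\quad\text{at }x+zh
\end{equation}
whenever $x\in G_0$, $h\in\mathcal H_\ell$, $z\in\C$ and
$|z|<R:=c_m(\log\ell)^{\alpha/s}$.

\smallskip\noindent\emph{Irregular intervals are rare.}
We claim that for some constant $C_m$,
\begin{equation}\label{eq:rare}
\begin{gathered}
\text{if }\ \EE\min\big(u^-([0,\ell))/\ell,1\big)\le\ep/10,\ \text{ then}\\
\PP\big([0,\ell)\text{ is not $\delta$-regular}\big)\le C_m(\log\ell)^{-2}.
\end{gathered}
\end{equation}
We may assume $R>16$. Let $B$ be the set where $[0,\ell)$ is not
$\delta$-regular, and let $G$ be the part of $G_0$ where
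$u([0,\ell))\ge-\ep\ell$. These sets are disjoint, and $\PP(G)\ge0.8$. For
$x\in G$ and $h\in\mathcal H_\ell$, let $\phi(z)$ be the value of
$u([0,\ell))/\ell-\ep$ at $x+zh$. Then $\phi(0)\ge-2\ep$. By \eqref{eq:disc},
$\phi\le0$ on $\{|z|<R\}$, and for real $z$ in this disc, $x+zh\in B$ implies
$\phi(z)<-\delta=-(3+2y)2\ep$. By Lemma~\ref{lem:cartan}(1), we can apply
Lemma~\ref{lem:gauss}(2) with $T=\sqrt R$ and $\gamma=8(4/\sqrt R)^y$. This
gives $\PP(B)\le C(R^{1-y/2}+e^{-c\sqrt R})$, and \eqref{eq:rare} follows from
the choice of $y$.

\smallskip\noindent\emph{Doubling the time.}
Let $n_j=2^jn$. For adjacent intervals $I,I'$ of length $n_j$, let $p_j$ be the
probability that $I$ is not $\delta$-regular, and put
\[
\bar u_j=\EE\min(u^-(I)/n_j,1),\qquad\bar c_j=\EE\min(c(I,I')/n_j,1).
\]
By hypothesis, $\bar u_0\le2\eta$ and $\bar c_0\le7\eta$. When $I$ and $I'$ are
$\delta$-regular, we use $u^-(I\cup I')\le u^-(I)+u^-(I')+c(I,I')$. This gives
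\[
\bar u_{j+1}\le\bar u_j+\bar c_j+2p_j.
\]
Next take four consecutive intervals $I_1,\dots,I_4$ of length $n_j$. If they
and the three unions $I_i\cup I_{i+1}$ are $\delta$-regular, then
Lemma~\ref{lem:join} yields
\[
c(I_1\cup I_2,I_3\cup I_4)\le c(I_2,I_3)+2,
\]
and also $c(I_2,I_3)\le n_j$. Hence
\[
\bar c_{j+1}\le\tfrac12\bar c_j+1/n_j+4p_j+3p_{j+1}.
\]
Suppose that $\bar u_0,\dots,\bar u_J\le\ep/10$. By \eqref{eq:rare},
$\sum_{j\le J}p_j\le C'_m/\log n$. Summing the two recursions gives
\[
\bar u_{J+1}\le\bar u_0+2\bar c_0+\frac4n+16\sum_{j\le J}p_j
\le16\eta+\frac4n+\frac{16C'_m}{\log n}.
\]
This is at most $\ep/10$ if $\eta\le\ep/320$ and $N$ is large, depending on
$m$. By induction, \eqref{eq:rare} applies at every scale $n_j$, and so
$p_j\to0$.
\end{proof}

We turn to perturbations, and first recall the multiplicative ergodic theorem.
For the splitting see \cite{FLQ}, which applies to norm-continuous generators
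on any Banach space, and for its relation to volumes see
\cite{GTQ,Blumenthal}. Only finitely many $\mu_j$ exceed any given number
larger than $\kappa(A)$. Suppose that $\mu_k>\max(\mu_{k+1},\kappa(A))$, and
let $\lambda_1>\dots>\lambda_p$ be the distinct values among
$\mu_1,\dots,\mu_k$. Then almost surely
\[
X=F(\om)\oplus V(\om),\qquad F(\om)=F_1(\om)\oplus\dots\oplus F_p(\om),
\]
with bounded measurable projections, and $\dim F_i$ is the multiplicity of
$\lambda_i$. The operator $A(\om_0)$ maps $F_i(\om)$ onto $F_i(\sig\om)$ and
$V(\om)$ into $V(\sig\om)$. Unit vectors of $F_i(\om)$ grow at exponential rate
$\lambda_i$, uniformly in the vector. The volume $W_k(A^{(n)}_\om|_{F(\om)})$
grows at rate $\Delta_k$, and $\|A^{(n)}_\om|_{V(\om)}\|$ grows at rate at most
$\max(\mu_{k+1},\kappa(A))$. We write $P_k(A,\om)$ for the projection onto
$F(\om)$ along $V(\om)$. The projections onto individual Oseledets spaces are
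differences of these.

Let $A,A_1,A_2,\dots$ be admissible generators on $X$, with the same constants.
We consider two kinds of convergence. In each, $|\cdot|\le\|\cdot\|$ is a norm
on $X$, and $\tn T=\sup_{\|f\|\le1}|Tf|$. In each we assume that
\[
\tn{A_l(x)-A(x)}\to0\quad\text{for every $x$ in the real state space.}
\]
\begin{enumerate}
\item[(N)] \textsl{Convergence in norm}: $|\cdot|=\|\cdot\|$. Here we set
$\kappa_*=\kappa(A)$.
\item[(KL)] \textsl{Keller--Liverani convergence}: the unit ball of $X$ is
totally bounded for $|\cdot|$, and there are $C_*>0$ and $\kappa_*\in\R$ such
that, for all $B\in\{A,A_1,A_2,\dots\}$ and all $\om,f$ and $n\ge1$,
\[
|B_\om^{(n)}f|\le C_*^n|f|,\qquad
\|B^{(n)}_\om f\|\le C_*e^{n\kappa_*}\|f\|+C_*^n|f|.
\]
\end{enumerate}

\begin{thm}[Stability of the Oseledets splitting]\label{thm:stable}
In setting \textup{(M)} or \textup{(G)}, suppose that $A_l\to A$ in the sense
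of \textup{(N)} or \textup{(KL)}.
\begin{itemize}
\item If $\mu_j(A)>\kappa_*$, then $\mu_j(A_l)\to\mu_j(A)$. Under
\textup{(N)}, this also holds if $\mu_j(A)=-\infty$.
\item If $\mu_k(A)>\max(\mu_{k+1}(A),\kappa_*)$, then $P_k(A_l,\om)$ is defined
for all large $l$, and $\tn{P_k(A_l,\om)-P_k(A,\om)}\to0$ in probability.
\end{itemize}
In particular, if the operators $A(x)$ are compact and \textup{(N)} holds, then
every Lyapunov exponent converges.
\end{thm}

\begin{proof}
Under (N), formula \eqref{eq:kingman} and Fatou's lemma give
$\limsup\Delta_j(A_l)\le\Delta_j(A)$. Since $\mu_j\le\Delta_j/j$, this settles
the case $\mu_j(A)=-\infty$. The same argument gives
$\limsup\kappa(A_l)\le\kappa(A)$. Under (KL), covering the unit ball by finitely
many sets of small $|\cdot|$-diameter shows that all the indices of compactness
are at most $\kappa_*$.

Write $\tA$ for $A_l$. Objects without a tilde belong to $A$. By telescoping,
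\begin{equation}\label{eq:tele}
\tn{\tA^{(n)}_\om-A^{(n)}_\om}\to0\quad\text{as $l\to\infty$, for fixed $n$ and
$\om$.}
\end{equation}
Fix $k$ and $\nu$ with $\mu_k>\nu>\max(\mu_{k+1},\kappa_*)$. Put
$g=\mu_k-\nu$, $\lambda=\Delta_k$ and $P(\om)=P_k(A,\om)$. Say that a statement
holds \textsl{typically} if its probability $p_{n,l}$ satisfies
$\lim_n\liminf_lp_{n,l}=1$. Write $a\lesssim b$ if, for every $\ep>0$,
typically $a\le e^{\ep n}b$. When vectors are involved, the inequality is
required for all of them simultaneously. Any finite random variable
independent of $n$ and $l$, evaluated at $\om$ or at $\sig^{\pm n}\om$, is
$\lesssim1$. We establish the following in turn.
\begin{enumerate}[(a)]
\item $\|\tA_\om^{(n)}|_{F_i(\om)}\|\lesssim e^{n\lambda_i}$ and
$\|\tA_\om^{(n)}|_{V(\om)}\|\lesssim e^{n\nu}$.
\item $W_j(\tA_\om^{(n)})\lesssim e^{n\Delta_j}$ for $j\le k$,
$W_{k+1}(\tA_\om^{(n)})\lesssim e^{n(\Delta_k+\nu)}$, and
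$W_k(\tA_\om^{(n)})\gtrsim e^{n\Delta_k}$.
\item The first $k$ exponents converge, and $\tA$ has a splitting
$\tilde F\oplus\tilde V$ of index $k$ for large $l$.
\item $\|\tA_\om^{(n)}f\|\gtrsim e^{n\mu_k}\|f\|$ for $f\in\tilde F(\om)$, and
$\|\tA_\om^{(n)}f\|\gtrsim e^{n\mu_k}d(f,\tilde V(\om))$ for $f\in X$.
\item The projections converge.
\end{enumerate}

\smallskip\noindent\emph{Proof of} (a).
Under (N) this follows from \eqref{eq:tele}. Under (KL), let $Y$ be one of the
spaces in question. Choose $q$ with $C_*e^{q\kappa_*}\le e^{q\nu}$, and let
$y_j=\limsup_l\|\tA^{(jq)}_\om|_Y\|$. By \eqref{eq:tele},
\[
y_{j+1}\le e^{q\nu}y_j+C_*^q\|A_\om^{(jq)}|_Y\|.
\]
So $\limsup_j(jq)^{-1}\log y_j$ is at most the larger of $\nu$ and the growth
rate of $A$ on $Y$. Intermediate times cost a bounded factor.

\smallskip\noindent\emph{Proof of} (b).
Decompose each factor of a wedge product along
$F_1(\om)\oplus\dots\oplus F_p(\om)\oplus V(\om)$. A non-zero term has at most
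$\dim F_i$ factors in $F_i(\om)$, so (a) gives the upper bounds. For the lower
bound, take Auerbach bases of $F(\om)$ and $F(\sig^n\om)$. Call the first
$(x_j)$, and let $(\theta_i)$ be the basis dual to the second. By the
Hahn--Banach theorem, each $\theta_i$ extends to a functional whose norm with
respect to $|\cdot|$, and hence with respect to $\|\cdot\|$, is at most
$\sup\{\|f\|/|f|\colon0\ne f\in F(\sig^n\om)\}\lesssim1$. By \eqref{eq:tele},
$\det(\theta_i(\tA^{(n)}_\om x_j))$ tends to
$\det(\theta_i(A^{(n)}_\om x_j))$, which grows at rate $\Delta_k$. Now use
Lemma~\ref{lem:svd}(1).

\smallskip\noindent\emph{Proof of} (c).
By (b), for every $\eta>0$ the interval $[0,n)$ is typically $\eta$-regular for
$\tA$. Given $\delta$, we may therefore choose $m$ and then $n$ so that
Theorem~\ref{thm:finite} applies to $A_l$ for all large $l$. Thus
$\Delta_k(A_l)\to\Delta_k$. The same argument applies at each earlier gap in
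the spectrum.

The variables $\frac1n\log^+W_j(\tA^{(n)}_\om)$ are bounded in $L^2$, so (b)
also gives
\begin{equation}\label{eq:mean}
\lim_n\limsup_l\EE\big(\tfrac1n\log W_j(\tA_\om^{(n)})-\Delta_j\big)^+=0
\quad\text{for }j\le k.
\end{equation}
Hence $\limsup\Delta_j(A_l)\le\Delta_j$. Between consecutive gaps (counting
$j=0$ as one), $j\mapsto\Delta_j$ is affine, while $j\mapsto\Delta_j(A_l)$ is
concave and converges at the endpoints. So $\Delta_j(A_l)\to\Delta_j$ for all
$j\le k$. In the same way $\limsup\Delta_{k+1}(A_l)\le\Delta_k+\nu$, so that
$\limsup\mu_{k+1}(A_l)\le\nu$. This proves (c). Every exponent above $\kappa_*$
is covered by some choice of $k$.

\smallskip\noindent\emph{Proof of} (d).
Let $J_n$ be the value of $W_k$ on the map
$\tilde F(\om)\to\tilde F(\sig^n\om)$ induced by $\tA_\om^{(n)}$. This is a
multiplicative cocycle, so $\frac1n\EE\log J_n=\Delta_k(A_l)$, which tends to
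$\Delta_k$. Also $J_n\le CW_k(\tA^{(n)}_\om)$. By \eqref{eq:mean},
$\EE|\frac1n\log J_n-\Delta_k|$ tends to zero in the same iterated limit. Thus
$J_n\gtrsim e^{n\Delta_k}$. Lemma~\ref{lem:svd}(4) and the bound on $W_{k-1}$
in (b) give the first assertion. The induced cocycle on $X/\tilde V$ is
measurably conjugate to the one on $\tilde F$, so its volume growth rate is
also $\Delta_k(A_l)$. The same argument gives the second assertion.

\smallskip\noindent\emph{Proof of} (e).
The passage from exponents to subspaces follows an idea of Ochs \cite{Ochs},
also used in \cite{FGQ2,FGQ3}. Write $A_-=A_{[-n,0)}$ and $A_+=A_{[0,n)}$, and
similarly for $\tA$. Spaces and projections are taken at $\om$ unless indicated
otherwise.

Let $\mathcal Q\colon X\to X/\tilde V$ be the quotient map. By (a) and (d),
\begin{equation}\label{eq:slow}
\|\mathcal Q(1-P)\|\lesssim e^{-gn}.
\end{equation}
When this norm is less than $1/2$, successive approximation shows that the
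image of the unit ball under $\mathcal QP$ contains the open ball of radius
$1/2$. Then $\mathcal Q|_F$ is onto, and so bijective, with inverse of norm at
most $2\|P\|$. Thus
\begin{equation}\label{eq:transverse}
\|f\|\lesssim\|\mathcal Qf\|\quad\text{for }f\in F.
\end{equation}

Let $\|x\|\le1$ and $\tilde f=P_k(\tA,\om)x$. Write $\tilde f=\tA_-h$ with
$h\in\tilde F(\sig^{-n}\om)$, so that
$\|h\|\lesssim e^{-n\mu_k}\|\tilde f\|$ by (d). Put
\[
h'=P(\sig^{-n}\om)h,\qquad f'=\tA_-h',\qquad f=A_-h'\in F.
\]
By (a), $\|\tilde f-f'\|\lesssim e^{-gn}\|\tilde f\|$. If $h_i$ is the component
of $h'$ in $F_i(\sig^{-n}\om)$, then
\[
\|f'\|\lesssim\max_ie^{n\lambda_i}\|h_i\|\lesssim\max_i\|A_-h_i\|\lesssim\|f\|.
\]
Consequently $\|\tilde f\|\lesssim\|f\|$. By \eqref{eq:tele},
$|f'-f|\lesssim e^{-tn}\|f\|$ for every fixed $t$. It follows that
$\|\tA_+(f'-f)\|\lesssim e^{n\nu}\|f\|$: under (KL) use the second inequality
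there, and under (N) use $\|\tA_+\|\lesssim e^{Cn}$. By (d),
$\|\mathcal Q(f'-f)\|\lesssim e^{-gn}\|f\|$. Altogether,
\[
|\tilde f-f|+\|\mathcal Q(\tilde f-f)\|\lesssim e^{-gn}\|f\|.
\]
Since $\mathcal Qx=\mathcal Q\tilde f$, inequalities \eqref{eq:slow} and
\eqref{eq:transverse} give $\|Px-f\|\lesssim e^{-gn}(1+\|f\|)$. Hence
$\|f\|\lesssim1$ and $|\tilde f-Px|\lesssim e^{-gn}$, uniformly in $x$. The
left side does not depend on $n$, so the projections converge in probability.
\end{proof}

Analyticity cannot be replaced by smoothness. For independent uniform variables
on $[0,1]$, the scalar generator $A(x)=\exp(-x^{-1/2})$ has exponent $-2$. It is
the $C^\infty$ limit of the generators $A((x-1/l)^+)$, which have exponent
$-\infty$. Nor can the chain in (M) be replaced by one with finitely many
states, by the example of \cite{collapse}. We do not know whether
\eqref{eq:decay} can be weakened to ergodicity.

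Our first application includes the Gaussian and uniform convolutions that cause
the collapse in \cite{collapse}, as well as the Galerkin and Fej\'er
truncations. Let $H_\varrho$ be the Hilbert space of functions on $\T=\R/\Z$
with $\sum_j|\hat f(j)|^2e^{4\pi\varrho|j|}<\infty$.

\begin{cor}[Random expanding maps]\label{cor:maps}
In setting \textup{(M)}, let $T_x\colon\T\to\T$, $x\in Q$, be a jointly real
analytic family of maps with $T_x'>1$, and let $\mathcal L_x$ be their transfer
operators. Let $\Pi_l$ be Fourier multipliers whose symbols are bounded by 1
and tend pointwise to 1. For small $\varrho>0$, every Lyapunov exponent of
$\Pi_l\mathcal L$ on $H_\varrho$ converges to that of $\mathcal L$. At every
gap, the Oseledets projections converge in norm, in probability.
\end{cor}

\begin{proof}
The inverse branches are uniform contractions. So for small $\varrho$ there are
$\varrho''<\varrho<\varrho'$ and $r>0$ such that, for $x\in Q_r$, they extend
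holomorphically and map the strip $|\operatorname{Im}z|\le\varrho'$ into
$|\operatorname{Im}z|\le\varrho''$. Thus $x\mapsto\mathcal L_x$ is a bounded
holomorphic family of operators from $H_\varrho$ to $H_{\varrho'}$. The
inclusion $H_{\varrho'}\to H_\varrho$ is compact, and $\Pi_l$ converges to it
in norm. Hence (N) holds.
\end{proof}

For the second application, let $v(t,y)$ be a continuous centred Gaussian
vector field on $\R\times\T^d$, stationary in $t$. Suppose that the covariances
of $v(0,y)$ and $v(t,y')$ are $O((\log t)^{-\alpha})$ as $t\to\infty$,
uniformly in $y,y'$, for some $\alpha>0$. Fix a diffusivity $\chi>0$ and a
continuous mean flow $\bar v(y)$. Consider the cocycle of time-one solution
operators on $L^2(\T^d)$ of
\begin{equation}\label{eq:AD}
\partial_tf+\dv\big((\bar v+v)f\big)=\chi\Delta f.
\end{equation}
Its \textsl{Galerkin approximations} are obtained by projecting the equation
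onto the Fourier modes of frequency at most $l$. Its \textsl{Ulam
approximations} are obtained by composing each solution operator, on both
sides, with averaging over the cubes of a grid of mesh $1/l$.

\begin{cor}[Transport by a Gaussian flow]\label{cor:flow}
Every Lyapunov exponent of \eqref{eq:AD} is the limit of the corresponding
exponents of the Galerkin approximations, and of the Ulam approximations. At
every gap, the Oseledets projections converge in norm, in probability. In the
same sense, the exponents and projections depend continuously on $\chi>0$, on
$\bar v$ in the uniform norm, and on the amplitude of $v$.
\end{cor}

\begin{proof}
Take $E=C([0,1]\times\T^d;\R^d)$ and $\om_j=v(j+\cdot,\cdot)$. Functionals on
$E$ are measures, so \eqref{eq:decay} holds. For a complex field $z$ in place
of $v$, the solution operator $A(z)$ is given by the Duhamel series. Since
$\|e^{t\chi\Delta}\dv\|\le C(\chi t)^{-1/2}$, its $j$th term is a polynomial in
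$z$ of norm at most $(C\|\bar v+z\|)^j/\Gamma(1+j/2)$. So $A$ is entire. The
energy inequality
\[
\tfrac{d}{dt}\|f\|_2^2\le\tfrac1{2\chi}\|\bar v+z\|^2\|f\|_2^2
\]
shows that it is admissible with $s=2$. The same bounds hold for the Galerkin
equations, whose Duhamel series is obtained by truncating each heat operator.
For $t>0$, the truncations of $e^{t\chi\Delta}$ and $e^{t\chi\Delta}\dv$
converge in norm. Dominated convergence in the series gives (N), and shows that
$A(z)$ is compact. It gives (N) for a change of the coefficients as well.
Finally, the averaging operators are orthogonal projections converging strongly
to the identity, so compactness gives (N) for the Ulam approximations. Now
apply Theorem~\ref{thm:stable}.
\end{proof}

\end{document}
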